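\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the $\mathrm{A}_2^{(1)}$ Rogers--Ramanujan-type
identities of Kanade, Russell and Warnaar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kanade and Russell conjectured a three-parameter extension of the
Andrews--Schilling--Warnaar identities, which Warnaar proved by constructing
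an $\mathrm{A}_2$ Bailey tree. We give a shorter proof, valid for all moduli,
that needs no basic hypergeometric transformations and no summations on root
systems other than the Macdonald identity. The $\mathrm{A}_2$ Bailey chain and
the dependence on the highest weight both come from Lagrange interpolation of
a quadratic polynomial. The three identities that start the iteration come
from expanding one determinant by rows and by columns.
\end{abstract}

\section{Introduction}

For $n$ a nonnegative integer or $\infty$, write
$(z;q)_n:=\prod_{0\leq i<n}(1-zq^i)$, and set
$\theta(z_1,\dots,z_r;q):=\prod_{i=1}^r(z_i;q)_\infty(q/z_i;q)_\infty$.
Andrews \cite{Andrews74} and Bressoud \cite{Bressoud80} extended the
Rogers--Ramanujan identities to the family
\[
\sum_{\la_1\geq\cdots\geq\la_k\geq 0}
\frac{q^{\la_1^2+\dots+\la_k^2+\la_{a+1}+\dots+\la_k}}
{(q^{2-\tau};q^{2-\tau})_{\la_k}\prod_{i=1}^{k-1}(q;q)_{\la_i-\la_{i+1}}}
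=\frac{(q^K;q^K)_\infty}{(q;q)_\infty}\,\theta\big(q^{a+1};q^K\big),
\]
in which $k\geq1$, $0\leq a\leq k$, $\tau\in\{0,1\}$ and $K=2k+\tau+2$.
The products are principal characters of the affine Lie algebra
$\mathrm{A}_1^{(1)}$. Analogues for $\mathrm{A}_2^{(1)}$ were first found by
Andrews, Schilling and Warnaar \cite{ASW99}. They involve the rational
functions
\begin{equation}\label{Eq_g}
g_{n,m;\tau}(q):=\frac{q^{\tau(\tau-1)nm}}{(q;q)_{n+m}(q^2;q)_{n+m}}
\qbin{n+m}{n}_p,\qquad
p:=\begin{cases} q & \text{if $\tau=\pm1$},\\ q^3 & \text{if $\tau=0$},
\end{cases}
\end{equation}
where $\qbin{n+m}{n}_p:=(p;p)_{n+m}/((p;p)_n(p;p)_m)$.
Our subject is the following result, conjectured by Kanade and Russell
\cite[Conjecture 5.1]{KR23} and proved by Warnaar \cite[Theorem 1.2]{W25}.

\begin{theorem}[The Kanade--Russell conjecture]\label{Thm_KR}
Fix integers $k\geq 1$, $0\leq a,b\leq k$ and $\tau\in\{-1,0,1\}$, and put
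$K:=3k+\tau+3$. With the convention $q^{\la_0}=q^{\mu_0}:=0$,
\begin{align}\label{Eq_KR}
&\sum_{\substack{\la_1\geq\cdots\geq\la_k\geq 0\\ \mu_1\geq\cdots\geq\mu_k\geq 0}}
\frac{1-q^{\la_a+\mu_b+1}}{1-q}\,
\frac{q^{\sum_{i=1}^k(\la_i^2-\la_i\mu_i+\mu_i^2)+
\sum_{i=a+1}^k\la_i+\sum_{i=b+1}^k\mu_i}}
{\prod_{i=1}^{k-1}(q;q)_{\la_i-\la_{i+1}}(q;q)_{\mu_i-\mu_{i+1}}}\,
g_{\la_k,\mu_k;\tau}(q)\\
&\qquad\qquad=\frac{(q^K;q^K)_\infty^2}{(q;q)_\infty^3}\,
\theta\big(q^{a+1},q^{b+1},q^{a+b+2};q^K\big).\notag
\end{align}
\end{theorem}

The case $a=b$ is among the identities of \cite{ASW99}. Several small moduli
were settled in \cite{KR23,Uncu23} by solving the Corteel--Welsh equations
\cite{CW19} for cylindric partitions. Warnaar's is the only proof of the
general case that we know of. The two-variable form of the conjecture was
recently deduced by Chern, Nguyen, Tran and Wakhare \cite{CNTW26} from a
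bounded identity that occurs in his proof.

We keep the plan of \cite{ASW99,W25}: start from a finite `root identity',
apply $k$ Bailey-type operators, take a limit, and use the Macdonald identity
to obtain a product. The work is in the first two stages, and we simplify it
in three ways.

\begin{enumerate}
\item In \cite{W25} the $\mathrm{A}_2$ Bailey chain is derived from a
${}_2\phi_2$ transformation and two summations, and is then supplemented by
three-term expansions. We show that these expansions are Lagrange's
interpolation formula, and that they already imply the chain.

\item To reach arbitrary $a$ and $b$, Warnaar builds a Bailey tree. It consists
of a two-parameter and a four-parameter deformation of the chain and a lemma
that joins them. We need neither deformation. Expanding twice gives nine terms,
and the factor $1-q^{\la_a+\mu_b+1}$ removes three of them and turns the other
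six into an alternating sum over $S_3$.

\item For $\tau=\pm1$ the root identity was obtained from a Bailey lemma for
supernomial coefficients in \cite{ASW99}, and from an $\mathrm{A}_{r-1}$
$q$-Pfaff--Saalsch\"utz sum in \cite{W25}. For $\tau=0$ both papers rely on an
identity of Gessel and Krattenthaler \cite{GK97}. We get all three cases by
computing one coefficient of $\det\big(q^{ij}(1+tq^{3i-\tau j})\big)$ in two
ways.
\end{enumerate}

The only results we use without proof are Lagrange interpolation, the
Vandermonde determinant, the finite $q$-binomial theorem and the
$\mathrm{A}_2^{(1)}$ Macdonald identity. Our intermediate statements are known
in other notation, and we give their sources as they appear. What we
contribute is their proofs.

Section~\ref{Sec_Prelim} fixes notation. Section~\ref{Sec_Chain} carries out
the first two simplifications and Section~\ref{Sec_Root} the third.
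Theorem~\ref{Thm_KR} is proved in Section~\ref{Sec_KR}, and
Section~\ref{Sec_Outlook} comments on other root systems.

\section{Preliminaries}\label{Sec_Prelim}

Both sides of \eqref{Eq_KR} are analytic in $|q|<1$, so we assume throughout
that $0<q<1$. Real powers of $q$ are then defined. We abbreviate
$(z)_n:=(z;q)_n$ and $(z_1,\dots,z_r)_n:=(z_1)_n\cdots(z_r)_n$.

Let $\ep_1,\ep_2,\ep_3$ be the standard basis of $\mathbb{R}^3$, let
$\langle\cdot,\cdot\rangle$ be the usual scalar product, and put
$E(x):=\frac12\langle x,x\rangle$. The simple roots of $\mathrm{A}_2$ are
$\alpha_1:=\ep_1-\ep_2$ and $\alpha_2:=\ep_2-\ep_3$. We set
\[
Q:=\mathbb{Z}\alpha_1+\mathbb{Z}\alpha_2,\qquad
Q_+:=\mathbb{N}_0\alpha_1+\mathbb{N}_0\alpha_2,\qquad
\rho:=\ep_1-\ep_3=(1,0,-1).
\]
The quadratic form in \eqref{Eq_KR} enters through
\begin{equation}\label{Eq_E}
E(x+n\alpha_1+m\alpha_2)=E(x)+n(x_1-x_2)+m(x_2-x_3)+n^2-nm+m^2.
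\end{equation}
We call $x\in\mathbb{R}^3$ \emph{generic} if $x_i-x_j\notin\mathbb{Z}$ for all
$i\neq j$.

For a real vector $v$ of any length $N$ we write the Vandermonde determinant as
\[
\Delta(v):=\det_{1\leq i,j\leq N}\big(q^{(i-1)v_j}\big)
=\prod_{1\leq i<j\leq N}(q^{v_j}-q^{v_i}).
\]
If $\Sigma(S)$ denotes the sum of the elements of a set $S$, the finite
$q$-binomial theorem in base $p$ reads
\begin{equation}\label{Eq_qbt}
\sum_{\substack{S\subseteq\{0,\dots,N-1\}\\ |S|=m}}p^{\Sigma(S)}
=p^{\binom m2}\qbin{N}{m}_p.
\end{equation}
The $\mathrm{A}_2^{(1)}$ Macdonald identity \cite{Macdonald72} states that, for
$|t|<1$ and nonzero $z_1,z_2,z_3$,
\begin{equation}\label{Eq_Mac}
\sum_{x\in\rho+3Q}t^{(E(x)-1)/3}\sum_{\sigma\in S_3}\sgn(\sigma)\,
z_1^{x_{\sigma_1}}z_2^{x_{\sigma_2}}z_3^{x_{\sigma_3}}
=\frac{z_1}{z_3}\,(t;t)_\infty^2\,
\theta\Big(\frac{z_2}{z_1},\frac{z_3}{z_2},\frac{z_3}{z_1};t\Big).
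\end{equation}

\section{The $\mathrm{A}_2$ Bailey chain}\label{Sec_Chain}

\subsection{The chain from Lagrange interpolation}

For $x\in\mathbb{R}^3$ and $u\in x+Q$ define
\begin{equation}\label{Eq_W}
W_x(u):=\frac{\prod_{i=1}^3(q^{1+u_1-x_i},q^{1+x_i-u_3})_\infty}
{(q^{1+u_1-u_3})_\infty},
\end{equation}
with $W_x(u):=0$ if the denominator vanishes. This exception does not arise for
generic $x$.

Write $u=x+n\alpha_1+m\alpha_2$, $z:=q^{x_1-x_2}$ and $w:=q^{x_2-x_3}$. The
numerator of \eqref{Eq_W} contains $(q^{n+1},q^{m+1})_\infty$, so $W_x$ is
supported on $x+Q_+$. For $n,m\geq0$,
\[
W_x(u)=(zwq^{n+1})_m\,(q^{n+1},zq^{n+1},q^{m+1},wq^{m+1},zwq^{m+1})_\infty.
\]
This remains true when the denominator $(zwq^{n+m+1})_\infty$ of \eqref{Eq_W}
vanishes, since the last factor is then zero. Hence, for fixed $u-x$, the value
$W_x(u)$ is continuous in $x\in\mathbb{R}^3$. For generic $x$ and $n,m\geq 0$
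we can also write
\begin{equation}\label{Eq_Phi}
W_x(u)=(q,q,zq,wq,zwq)_\infty\,\Phi_{n,m}(z,w),\qquad
\Phi_{n,m}(z,w):=\frac{(zwq)_{n+m}}{(q,zq,zwq)_n(q,wq,zwq)_m}.
\end{equation}
The function $\Phi_{n,m}$ is the one used in \cite{ASW99,FFJMM09,W25}. We prefer
\eqref{Eq_W} because it treats $x_1,x_2,x_3$ alike.

For generic $x$ let
\[
c_i(x):=\prod_{l\neq i}\frac{1}{1-q^{x_l-x_i}}.
\]
The next lemma is a symmetric form of the three-term decompositions of
$\Phi_{n,m}$ and $q^n\Phi_{n,m}$ in \cite[Section 4.1]{W25}.

\begin{lemma}\label{Lem_three}
For generic $x$, $u\in x+Q$ and $e\in\{0,1\}$,
\begin{subequations}
\begin{align}
q^{-eu_3}W_x(u)&=\sum_{i=1}^3c_i(x)\,q^{-ex_i}\,W_{x+\ep_i}(u+\ep_3),
\label{Eq_up}\\
q^{eu_1}W_x(u)&=\sum_{i=1}^3c_i(-x)\,q^{ex_i}\,W_{x-\ep_i}(u-\ep_1).
\label{Eq_down}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
By \eqref{Eq_W},
\[
W_{x+\ep_i}(u+\ep_3)=W_x(u)\,\frac{1-q^{u_1-x_i}}{1-q^{u_1-u_3}}
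\prod_{l\neq i}(1-q^{x_l-u_3}).
\]
The polynomial $P(t):=t^e(1-q^{u_1}t)$ has degree at most two, so Lagrange
interpolation gives
\[
P(t)=\sum_{i=1}^3P(q^{-x_i})\,c_i(x)\prod_{l\neq i}(1-q^{x_l}t).
\]
Setting $t=q^{-u_3}$ proves \eqref{Eq_up}. Next let $x^*:=(-x_3,-x_2,-x_1)$.
Since $W_{x^*}(u^*)=W_x(u)$, equation \eqref{Eq_down} is \eqref{Eq_up} for
$(x^*,u^*)$, with $i$ replaced by $4-i$.
\end{proof}

Consider functions $f$ on a coset of $Q$ in $\mathbb{R}^3$ that vanish outside
some translate of $Q_+$. For $d\in\mathbb{R}^3$ define a linear operator on such
functions by the finite sum
\[
(\K_df)(u):=\sum_{v\in u-Q_+}\frac{q^{E(v)-\langle d,v\rangle}}
{(q)_{u_1-v_1}(q)_{v_3-u_3}}\,f(v).
\]
The following is the $\mathrm{A}_2$ Bailey chain of \cite[Theorem 4.3]{ASW99}.

\begin{proposition}\label{Prop_chain}
For generic $x$ and any $d$, the function $u\mapsto W_x(u-d)$ is an
eigenfunction of $\K_d$ with eigenvalue $q^{E(x)-E(d)}$.
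\end{proposition}

\begin{proof}
Since $E(v)-\langle d,v\rangle=E(v-d)-E(d)$, it is enough to treat $d=0$. We
must show that $D_x:=q^{-E(x)}\K_0W_x-W_x$ is zero. As
$E(v+\ep_3)-E(x+\ep_i)=E(v)-E(x)+v_3-x_i$, the case $e=1$ of \eqref{Eq_up} says
that
\[
q^{E(v)-E(x)}W_x(v)=\sum_{i=1}^3c_i(x)\,
q^{E(v+\ep_3)-E(x+\ep_i)}\,W_{x+\ep_i}(v+\ep_3).
\]
Divide by $(q)_{u_1-v_1}(q)_{v_3-u_3}$, sum over $v\in u-Q_+$, and subtract the
case $e=0$ of \eqref{Eq_up}. This gives
\begin{equation}\label{Eq_D}
D_x(u)=\sum_{i=1}^3c_i(x)\,D_{x+\ep_i}(u+\ep_3).
\end{equation}

The function $D_x$ vanishes outside $x+Q_+$. For $u=x+n\alpha_1+m\alpha_2$ with
$n,m\geq0$, equations \eqref{Eq_E} and \eqref{Eq_Phi} show that
$D_x(u)=(q,q,zq,wq,zwq)_\infty R_{n,m}(z,w)$, where
\[
R_{n,m}(z,w):=\sum_{r=0}^n\sum_{s=0}^m
\frac{z^rw^sq^{r^2-rs+s^2}}{(q)_{n-r}(q)_{m-s}}\,\Phi_{r,s}(z,w)
-\Phi_{n,m}(z,w).
\]
This rational function is regular at the origin and vanishes there. It also
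satisfies $R_{n,m}(z,w)=R_{m,n}(w,z)$.

We prove $R_{n,m}=0$ by induction on $n+m$. The terms $i=1$ and $i=2$ of
\eqref{Eq_D} have indices $(n-1,m-1)$ and $(n,m-1)$, so they vanish, either by
induction or because an index is negative. Since $c_3(x)=1/((1-w)(1-zw))$, what
remains is $R_{n,m}(z,w)=R_{n,m}(z,w/q)$. This holds for all generic $x$, hence
as an identity of rational functions. By symmetry $R_{n,m}$ is also invariant
under $z\mapsto z/q$. Therefore
$R_{n,m}(z,w)=\lim_{j\to\infty}R_{n,m}(zq^j,wq^j)=0$.
\end{proof}

\subsection{Iterating the chain}

Fix integers $0\leq b\leq a\leq k$. The multisum in \eqref{Eq_KR} will be
produced by the operator
\begin{equation}\label{Eq_T}
T:=T_0-q^{-1}T_1,\qquad
T_e:=\K_\rho^{\,b}\;q^{-eu_3}\;\K_{\ep_1}^{\,a-b}\;q^{eu_1}\;\K_0^{\,k-a},
\end{equation}
where $q^{eu_1}$ and $q^{-eu_3}$ act by multiplication on functions of $u$.
The next result takes the place of the Bailey tree. Up to normalisation, its
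right-hand side is the specialisation of Warnaar's four-parameter function that
is needed in \cite{W25}.

\begin{proposition}\label{Prop_six}
For all $x\in\mathbb{R}^3$ and $u\in x+Q$,
\begin{equation}\label{Eq_six}
\Delta(x)\,(TW_x)(u)=q^{kE(x)}\sum_{\sigma\in S_3}\sgn(\sigma)\,
q^{-ax_{\sigma_1}+x_{\sigma_2}+(b+2)x_{\sigma_3}}\,
W_{x-\ep_{\sigma_1}+\ep_{\sigma_3}}(u-\rho).
\end{equation}
\end{proposition}

\begin{proof}
For fixed $u-x$ both sides are finite sums of continuous functions of $x$, so
we may take $x$ generic. By Proposition~\ref{Prop_chain}, the functions
\[
W_x(u),\qquad W_{x-\ep_i}(u-\ep_1),\qquad W_{x-\ep_i+\ep_j}(u-\rho)
\]
of $u$ are eigenfunctions of $\K_0$, $\K_{\ep_1}$ and $\K_\rho$ respectively,
with eigenvalues
\[
q^{E(x)},\qquad q^{E(x)-x_i},\qquad q^{E(x)-x_i+x_j-\delta_{i,j}}.
\]
Apply the five factors of $T_e$ to $W_x$ from right to left. At the factor
$q^{eu_1}$ use \eqref{Eq_down}. At the factor $q^{-eu_3}$ use \eqref{Eq_up} with
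$(x,u)$ replaced by $(x-\ep_i,u-\ep_1)$. Each $\K_d$ then acts on the
eigenfunctions just listed, and we obtain
\[
(T_eW_x)(u)=q^{kE(x)}\sum_{i,j=1}^3c_i(-x)\,c_j(x-\ep_i)\,
q^{(e-a)x_i+(b-e)(x_j-\delta_{i,j})}\,W_{x-\ep_i+\ep_j}(u-\rho).
\]
Passing from $T_0$ to $T$ thus multiplies the $(i,j)$ term by
$1-q^{x_i-x_j+\delta_{i,j}-1}$. For $i=j$ this is zero. For $i\neq j$ it cancels
one of the two factors of $c_j(x-\ep_i)$. If $l$ is the remaining index and
$\sigma:=(i,l,j)$, then
\begin{align*}
c_i(-x)\,c_j(x-\ep_i)\,(1-q^{x_i-x_j-1})
&=\frac{1}{(1-q^{x_i-x_l})(1-q^{x_i-x_j})(1-q^{x_l-x_j})}\\
&=\frac{\sgn(\sigma)\,q^{x_l+2x_j}}{\Delta(x)}.\qedhere
\end{align*}
\end{proof}

\section{The root identity}\label{Sec_Root}

We now expand $g_{n,m;\tau}(q)$ in the functions $W_x$. The result is due to
Andrews, Schilling and Warnaar \cite{ASW99} for $\tau=\pm1$ and to Gessel and
Krattenthaler \cite{GK97} for $\tau=0$; the uniform statement is in
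\cite[Section 5]{W25}. Our proof was suggested by the Rosso--Jones formula
\cite{RJ93} for the invariants of the $(r,s)$ torus knot, whose value is
symmetric in $r$ and $s$. No knot theory is used.

\begin{proposition}\label{Prop_root}
For $n,m\in\mathbb{N}_0$ and $\tau\in\{-1,0,1\}$,
\begin{equation}\label{Eq_root}
\frac{g_{n,m;\tau}(q)}{1-q}=\sum_x q^{2+(3+\tau)(E(x)-1)/3}\,\Delta(x)\,
\frac{(q)_{n+m+2}}{\prod_{i=1}^3(q)_{n+1-x_i}(q)_{m+1+x_i}},
\end{equation}
where the sum is over $x\in\rho+3Q$ such that $-m-1\leq x_i\leq n+1$ for all $i$.
\end{proposition}

\begin{proof}
Let $N:=n+m$, $I:=\{0,\dots,N-1\}$ and $\kappa:=(0,1,\dots,N-1)$. For
$S\subseteq I$ let $\one_S$ be its indicator vector. The entries of
\[
\det_{i,j\in I}\big(q^{ij}(1+tq^{3i-\tau j})\big)
\]
can be written as $q^{ij}+tq^{3i}q^{(i-\tau)j}$ and also as
$q^{ij}+tq^{-\tau j}q^{i(j+3)}$. Extract the coefficient of $t^m$, first by
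linearity in the rows and then by linearity in the columns. After division by
$\Delta(\kappa)$ this gives
\begin{equation}\label{Eq_dual}
\sum_{\substack{S\subseteq I\\|S|=m}}q^{3\Sigma(S)}\,
\frac{\Delta(\kappa-\tau\one_S)}{\Delta(\kappa)}
=\sum_{\substack{S\subseteq I\\|S|=m}}q^{-\tau\Sigma(S)}\,
\frac{\Delta(\kappa+3\,\one_S)}{\Delta(\kappa)}.
\end{equation}
We show that this is \eqref{Eq_root} multiplied by
$C:=q^{(3-\tau)\binom m2-\tau nm}(q)_N(q)_{N+1}$.

\smallskip\noindent\emph{The left-hand side.}
For $\tau=0$ it equals $q^{3\binom m2}\qbin Nm_{q^3}$ by \eqref{Eq_qbt}. For
$\tau=\pm1$ only one set $S$ makes the entries of $\kappa-\tau\one_S$ distinct,
and the ratio of Vandermonde products telescopes. For $\tau=1$ the set is
$\{0,\dots,m-1\}$, and it contributes
\[
q^{3\binom m2}\,q^{-\binom m2}\prod_{j=m}^{N-1}\frac{q^j-q^{-1}}{q^j-q^{m-1}}
=q^{2\binom m2-nm}\qbin Nm_q.
\]
For $\tau=-1$ the set is $\{n,\dots,N-1\}$, and it contributes
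\[
q^{3nm+3\binom m2}\,q^{\binom m2}\prod_{i=0}^{n-1}\frac{q^N-q^i}{q^n-q^i}
=q^{4\binom m2+3nm}\qbin Nm_q.
\]
By \eqref{Eq_g}, the value in all three cases is $C\,g_{n,m;\tau}(q)/(1-q)$.

\smallskip\noindent\emph{The right-hand side.}
Let $J:=\{0,\dots,N+2\}$ and $v:=\kappa+3\,\one_S$. The entries of $v$ are
distinct exactly when $(S+3)\cap I\subseteq S$. Such sets correspond bijectively
to triples $h\in J^3$ with $h_i\equiv n+i-1\pmod 3$, through
\[
S=I\cap\bigcup_{i=1}^3\{h_i,h_i+3,h_i+6,\dots\}.
\]
The entries of $v$ are then the elements of $J\setminus\{h_1,h_2,h_3\}$. Adding
them up shows that $|S|=m$ if and only if $h_1+h_2+h_3=3n+3$. Hence the
substitution $x_i:=n+1-h_i$ matches the nonzero terms on the right of
\eqref{Eq_dual} with the vectors $x$ in \eqref{Eq_root}. Adding up the squares of
the entries of $v$ gives $6\Sigma(S)+9m=3(N+1)^2+2-3(n+1)^2-2E(x)$, that is,
\begin{equation}\label{Eq_Sigma}
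\Sigma(S)=nm+\binom m2-\frac{E(x)-1}{3}.
\end{equation}

It remains to compute $\Delta(v)$, for which we evaluate $\Delta(v,h)$ in two
ways. Up to a cyclic, and so even, reordering of its last three entries, the
concatenation $(v,h)$ is the permutation of $J$ whose nontrivial cycles are among
the three cycles $(h_i,h_i+3,\dots)$. These have total length $m+3$, so the sign
is $(-1)^m$ and
\[
\Delta(v,h)=(-1)^m\Delta(0,1,\dots,N+2)
=(-1)^m\Delta(\kappa)\prod_{l=N}^{N+2}(-1)^lq^{\binom l2}(q)_l.
\]
On the other hand, separating the factors that involve $h$ gives
$\Delta(v,h)=-\Delta(v)\,\Pi(h_1)\Pi(h_2)\Pi(h_3)/\Delta(h)$, where
\[
\Pi(l):=\prod_{j\in J\setminus\{l\}}(q^l-q^j)
=(-1)^lq^{\binom{N+2}2-\binom{N+2-l}2}(q)_l(q)_{N+2-l}.
\]
Since $x_1+x_2+x_3=0$, we have $\Delta(h)=-q^{3n+3}\Delta(x)$ and
$\sum_i\binom{m+1+x_i}2=3\binom{m+1}2+E(x)$. Now equate the two evaluations and
solve for $\Delta(v)/\Delta(\kappa)$. The sign is $(-1)^{m+(N+1)+(n+1)}=1$, and
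the exponent of $q$ is $-(3N+2)+(3n+3)+3\binom{m+1}2+E(x)$. Thus
\begin{equation}\label{Eq_holes}
\frac{\Delta(v)}{\Delta(\kappa)}=q^{3\binom m2+1+E(x)}\,\Delta(x)\,
\frac{(q)_N(q)_{N+1}(q)_{N+2}}{\prod_{i=1}^3(q)_{n+1-x_i}(q)_{m+1+x_i}}.
\end{equation}
By \eqref{Eq_Sigma} and \eqref{Eq_holes}, the term indexed by $S$ on the right
of \eqref{Eq_dual} is $C$ times the term indexed by $x$ in \eqref{Eq_root}.
\end{proof}

\section{Proof of the Kanade--Russell conjecture}\label{Sec_KR}

\begin{proof}[Proof of Theorem~\ref{Thm_KR}]
Both sides of \eqref{Eq_KR} are symmetric in $a$ and $b$, so assume $b\leq a$.
Define a function $G$ on $Q$ by
$G(\rho+n\alpha_1+m\alpha_2):=g_{n,m;\tau}(q)/(1-q)$ for $n,m\geq0$, and by
$G:=0$ outside $\rho+Q_+$.

For $x,u\in Q$, definition \eqref{Eq_W} reads
\begin{equation}\label{Eq_Wint}
W_x(u)=\frac{(q)_\infty^5\,(q)_{u_1-u_3}}
{\prod_{i=1}^3(q)_{u_1-x_i}(q)_{x_i-u_3}}
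\quad\text{if $u_3\leq x_i\leq u_1$ for all $i$},
\end{equation}
and $W_x(u)=0$ otherwise. Every $x\in\rho+3Q$ is nonzero, so it has a positive
and a negative entry, and $W_x$ vanishes outside $\rho+Q_+$.
Proposition~\ref{Prop_root} therefore says that, on all of $Q$,
\begin{equation}\label{Eq_G}
G=\frac{q^2}{(q)_\infty^5}\sum_{x\in\rho+3Q}
q^{(3+\tau)(E(x)-1)/3}\,\Delta(x)\,W_x.
\end{equation}

We apply $T$ to \eqref{Eq_G} and evaluate at $u=\rho+n\alpha_1+m\alpha_2$. On the
left, write the summation variable of the $i$th operator $\K_d$ in \eqref{Eq_T},
counted from the left, as $\rho+\la_i\alpha_1+\mu_i\alpha_2$. Put $\la_0:=n$ and
$\mu_0:=m$. By \eqref{Eq_E} that operator contributes the factor
\[
\frac{q^{\la_i^2-\la_i\mu_i+\mu_i^2+\la_i+\mu_i+1}}
{(q)_{\la_{i-1}-\la_i}(q)_{\mu_{i-1}-\mu_i}},
\]
times $q^{-\la_i-1}$ if $i\leq a$, and times $q^{-\mu_i-1}$ if $i\leq b$. The two
multiplication operators in $T_1$ contribute $q^{\la_a+\mu_b+2}$. On the right of
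\eqref{Eq_G}, only finitely many $W_x$ are nonzero anywhere on $u-Q_+$, so we may
use Proposition~\ref{Prop_six} term by term. After multiplying by $q^{a+b-k}$ and
using $x_1+x_2+x_3=0$, we get
\begin{align}\label{Eq_finite}
&\sum_{\substack{n\geq\la_1\geq\cdots\geq\la_k\geq 0\\
m\geq\mu_1\geq\cdots\geq\mu_k\geq 0}}
\frac{1-q^{\la_a+\mu_b+1}}{1-q}\,
\frac{q^{\sum_{i=1}^k(\la_i^2-\la_i\mu_i+\mu_i^2)+
\sum_{i=a+1}^k\la_i+\sum_{i=b+1}^k\mu_i}}
{\prod_{i=1}^{k}(q)_{\la_{i-1}-\la_i}(q)_{\mu_{i-1}-\mu_i}}\,
g_{\la_k,\mu_k;\tau}(q)\\
&\quad=\frac{q^{a+b+2}}{(q)_\infty^5}\sum_{x\in\rho+3Q}\,\sum_{\sigma\in S_3}
\sgn(\sigma)\,q^{K(E(x)-1)/3-(a+1)x_{\sigma_1}+(b+1)x_{\sigma_3}}\,
W_{x-\ep_{\sigma_1}+\ep_{\sigma_3}}(n\alpha_1+m\alpha_2).\notag
\end{align}

Now let $n,m\to\infty$. The summand on the left is bounded by a constant,
depending only on $q$ and $k$, times $q^{\sum_i(\la_i^2-\la_i\mu_i+\mu_i^2)}$.
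Also $q^{\la_0}$ and $q^{\mu_0}$ tend to $0$. By dominated convergence, the
left-hand side tends to $(q)_\infty^{-2}$ times the multisum in \eqref{Eq_KR}.

On the right, \eqref{Eq_W} shows that each value of $W$ lies in
$[0,1/(q)_\infty]$ and tends to $1$, so dominated convergence applies again. The
limiting double sum is \eqref{Eq_Mac} with $t=q^K$ and
$(z_1,z_2,z_3)=(q^{-a-1},1,q^{b+1})$. The right-hand side thus tends to
\[
\frac{(q^K;q^K)_\infty^2}{(q)_\infty^5}\,
\theta\big(q^{a+1},q^{b+1},q^{a+b+2};q^K\big).
\]
Multiplying both limits by $(q)_\infty^2$ gives \eqref{Eq_KR}.
\end{proof}

\begin{remark}
In view of \eqref{Eq_Wint}, equation \eqref{Eq_finite} is Warnaar's bounded
identity \cite[Equation (5.14)]{W25}. This is the identity from which
\cite{CNTW26} obtains the two-variable Kanade--Russell conjecture, so that result
too can be proved without the Bailey tree.
\end{remark}

\section{Outlook}\label{Sec_Outlook}

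The derivation of \eqref{Eq_dual} is valid with any two integers in place of $3$
and $\tau$, but Lemma~\ref{Lem_three} was proved from the product form of
$\Phi_{n,m}$. The higher-rank analogues of $\Phi_{n,m}$ are coefficients of
eigenfunctions of the difference Toda Hamiltonian, and they do not factorise
\cite{FJM11}. The coefficients $c_i(x)$, however, make sense in every rank. They
are of the same form as those in the difference operators that Di Francesco and
Kedem \cite{DFK18} use to generate graded characters of tensor products. It would
be interesting to know whether these operators lead to a version of
Proposition~\ref{Prop_six} for $\mathrm{A}_{r-1}$. One may also ask whether the
argument of Proposition~\ref{Prop_chain} applies to the $\mathrm{B}_2$ Bailey
chain of Ding and Sun \cite{DS26}, whose invariant function has a four-term
expansion.

\end{document}
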